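\documentclass{article}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Optimal Update Time for\\ Invertible Bloom Lookup Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many memory words an update to an invertible Bloom lookup
table must touch. For listing up to $t$ items from a universe of size
$u\ge t^{1+\Omega(1)}$, we give a table whose space is within a factor
$1+\eps$ of the information-theoretic minimum, whose failure probability is
$t^{-c}$, and whose update time is $O(\log(1/\eps)+\sqrt c)$. For polynomial
universes, it can waste only $o(t)$ bits with update time $O(\log\log u)$. We
also find, up to a constant factor, the three-way trade-off between space,
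failure probability, and words written for tables whose write locations depend
only on the item. Finally, we show that when $u\ge t^{2+\Omega(1)}$ and the
failure probability is at most $\eps$, the cost $\Omega(\log(1/\eps))$ is
unavoidable for every data structure, even an adaptive and amortized one.
\end{abstract}

\section{Introduction}
The invertible Bloom lookup table (IBLT) of Goodrich and
Mitzenmacher~\cite{GM} maintains a set of key-value pairs by adding each pair
into $k$ randomly chosen cells of an array. The set may become far larger than
the array, and yet it can be listed whenever its size has returned to at most
a threshold $t$. The main theorem of~\cite{GM} says that, for constants
$k\ge3$ and $\eps>0$, listing from more than $(c_k+\eps)t$ cells fails with
probability $O(t^{-k+2})$. Here $c_k$ is the threshold for the 2-core of a
random hypergraph; it is about $1.222$ for $k=3$ and increases with $k$.

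In this paper, we ask for the cheapest possible update, given a budget for
space and a budget for the probability that listing fails. We regard a
key-value pair as one \emph{item}, which fills a word of $w$ bits, and we put
$u=2^w$. Space is compared with $\OPT=\log\binom ut$, the number of bits needed
to write down $t$ items. We write the failure probability as
$\delta=2^{-\lambda}$. Logarithms written $\log$ are binary.

\subsection{Related Work}
Fleischhacker {\it et al.}~\cite{FLOS} reduce the failure probability of an
IBLT with a sequence of shrinking tables, and Belazzougui, Kucherov, and
Walzer~\cite{BKW} do so with a stash based on a BCH code. In both cases the
update cost is at least linear in $\lambda$.

Three recent papers are closest to ours. The stuffed IBLT of Klausen, Pagh, and
Walzer~\cite{KPW} uses $(1+O(\eps))\OPT$ bits, for fixed $\eps$, and fails with
probability $O(t^{-c})$. Its update time is $O(c/\eps^3)$ and its expected
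listing time is $O(ct/\eps^3)$. They show that a linear dependence on $c$ is
necessary within a class of peeling-based sketches. Xu {\it et al.}~\cite{XYZ}
obtain update time $O(\log(1/\eps))$ with $(1+\eps)tw$ bits and constant failure
probability. For a constant number of write locations fixed in advance for each
item, and a state that depends only on the stored set, they determine the
optimal space exactly. This gives an $\Omega(\log(1/\eps))$ lower bound in that
model, which, as they point out, excludes adaptively chosen locations. Liu
{\it et al.}~\cite{LXYZ} reach $\OPT+O(t)$ bits with polylogarithmic update time
and listing time $t^{1+o(1)}$, when $w$ is polylogarithmic in $t$ and
$\lambda\le t^{1-\Omega(1)}$.

We use a number of earlier ideas. Passing the errors of one table to another,
confining errors by partitioning, and quotienting all appear
in~\cite{BKW,FLOS,KPW}, and~\cite{LXYZ} exploits the fact that data in known
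positions is cheaper to recover. Spatial coupling comes from coding
theory~\cite{KRU} and was brought to hashing by Walzer~\cite{Walzer}; our
finite-length analysis of it uses Luby's release times~\cite{Luby}. Our voting
decoder is in the spirit of expander codes~\cite{SS}. A square-root trade-off
like ours was found for cuckoo hashing by Yeo~\cite{Yeo}. The counting
arguments of Section~\ref{sec:local} follow the tradition of
Gallager~\cite{Gallager} and the cell sampling of Larsen, Nelson, and
Nguyen~\cite{LNN}. Alman and Yu~\cite{AY} showed that buffering can defeat
non-adaptive lower bounds for streaming. Section~\ref{sec:adaptive} is
motivated by the reduction of turnstile algorithms to linear
sketches~\cite{LNW}, although it does not use that reduction.

\subsection{Our Results}
We assume throughout that $u\ge t^{1+\Omega(1)}$. Our first result
(Theorem~\ref{thm:fast}) is a linear table with $(1+\eps)\OPT+o(t)$ bits whose
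worst-case update time is $O(k)$, where
\[
k=\log\frac1\eps+\min\left\{\sqrt{\frac{\lambda}{\log t}},\
\frac{w}{\log t}\right\}.
\]
Listing takes time $O(kt)+w^{O(1)}$. We allow $\lambda\le t^{1-\Omega(1)}$, and
$\eps$ may tend to zero. In terms of the original theorem, $k$ word operations
now buy failure probability $t^{-\Omega(k^2)}$ instead of $t^{-k+2}$, while the
space tends to $\OPT$ instead of growing with $k$. The update time
$O(c/\eps^3)$ of~\cite{KPW} becomes $O(\sqrt c+\log(1/\eps))$. If $w$ is
polylogarithmic in $t$ and $\delta$ is inverse polynomial, then $\eps=w^{-2}$
gives $\OPT+o(t)$ bits, update time $O(\log\log u)$, and listing time
$O(t\log\log u)$. In this range all three bounds of~\cite{LXYZ} are improved.

Our second result (Theorem~\ref{thm:local}) concerns all tables whose write
locations depend only on the item and the hash functions. With $r\le t$ words
beyond the minimum, the optimal number of write locations is
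\[
\Theta\left(\log\frac{2t}{r}+\frac\lambda r+
\min\left\{\sqrt{\frac{\lambda}{\log t}},\
\frac{w}{\log(2tw/\lambda)}\right\}\right).
\]
This holds whenever $w\le\sqrt t$ and the number $rw$ of spare bits is at least
a constant times $\lambda+w$. In particular, the update time of
Theorem~\ref{thm:fast} is optimal among such tables for
$\eps\ge w^{-O(1)}$.

Our third result (Theorem~\ref{thm:adaptive}) drops every restriction on the
data structure. For $u\ge t^{2+\Omega(1)}$ and $2^{-r}\le\delta\le r/t$, the
amortized cell-probe complexity of an update is $\Theta(\log(2t/r))$. So
adaptivity removes the cost of reliability in this range, but it does not
reduce the cost of saving space.

Like~\cite{GM}, we assume fully random hash functions, and like~\cite{LXYZ}, we
use a random permutation. The construction of~\cite{KPW} needs neither, and it
also handles multiplicities, which ours does not. As in all three recent
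papers, we study listing and not the lookup of a single key.

\subsection{Applications and Usage Cases}
\paragraph{Database Reconciliation}
Because our table is linear over $\mathbb F_2$, the XOR of two parties' tables
is the table of their symmetric difference. With $u=t^{O(1)}$, they can find
$t$ differences from a single message that wastes $o(1)$ bits per difference,
while paying $O(\log\log u)$ time for each change to a database.

\paragraph{Tables with Negligible Failure Probability}
In cryptographic applications, a failure to list can itself leak
information~\cite{FLOS}. For $\delta=t^{-\log t}$ and constant $\eps$, our
table writes $O(\sqrt{\log t})$ words per update in any universe. In a
polynomial universe, $O(1)$ words suffice even for $\delta=2^{-t^{0.99}}$.

\section{A Fast and Succinct Invertible Bloom Lookup Table}

Fix a constant $\gamma\in(0,1/2)$. Throughout the paper, $t\le u^{1-\gamma}$,
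the threshold $t$ is sufficiently large in terms of $\gamma$, and all implied
constants depend only on $\gamma$. Put $m_0=\lceil\OPT/w\rceil$. Since
$(u/t)^t\le\binom ut\le u^t$, we have $\gamma t\le\OPT/w\le m_0\le t$.

\subsection{Operations Supported}
A \emph{table} has a memory of $w$-bit words and a read-only random seed, which
is not charged to its space. It supports three operations.
\begin{itemize}
\item {\sc insert}$(x)$ adds an item that is absent.
\item {\sc delete}$(x)$ removes an item that is present.
\item {\sc listEntries}$()$ returns a set of items. It may use scratch space.
\end{itemize}
The table has \emph{failure probability} $\delta$ if, after every fixed
sequence of updates that leaves at most $t$ items, {\sc listEntries} returns
exactly those items with probability at least $1-\delta$. There is no bound on
the number of items at earlier times.

A table is \emph{$k$-local} if the seed assigns to each item $x$ a set $N(x)$
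of at most $k$ words, and updates to $x$ change no other word. It is
\emph{linear} if both updates XOR a vector determined by $x$ and the seed into
the memory. Our lower bounds allow each operation to know its position in the
sequence, so fresh coin tosses may be regarded as part of the seed.

For running times, we use a word RAM with constant-time multiplication in
$\mathbb F_{2^w}$. Hash functions take independent values from a prescribed
distribution and cost constant time per word of output. One random permutation
of the universe and its inverse can be evaluated in constant time.

\subsection{Data Structure Architecture}
Our table is a sequence of independent \emph{stages}, and every update is
applied to all of them. A stage is a linear sketch with a decoder. From the
sketch of a set $S$, the decoder produces an estimate $\hat S$, and we call
$S\triangle\hat S$ the \emph{residue}. To list, we decode the first stage and
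XOR its estimate into the later stages, which then hold the residue. We
continue in this way and return the symmetric difference of all the estimates.
The answer is correct if the last residue is empty. Note that the set reaching
a stage is independent of that stage's randomness.

We use two standard tools. A \emph{stash} of capacity $J$ stores the parity of
$|S|$ and the sums $\sum_{x\in S}x^{2i-1}\in\mathbb F_{2^w}$ for $1\le i\le J$.
It has $J+1$ words and is updated in time $O(J+1)$. Distinct sets with the same
stash differ in more than $2J$ items, and a set of at most $J$ items can be
recovered in deterministic time polynomial in $J$ and
$w$~\cite{Berlekamp,DORS}.

The second tool is the \emph{bounded-differences inequality}~\cite{McDiarmid}.
Let $F$ depend on a uniformly random $n_1$-element subset of a finite set and on
$n_2$ further independent variables. If replacing one element or one variable
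changes $F$ by at most $c$, then each of the events $F-\E F\ge a$ and
$F-\E F\le-a$ has probability at most $\exp(-a^2/(2(n_1+n_2)c^2))$. We also use
the fact that Chernoff bounds hold for sampling without
replacement~\cite{Hoeffding}.

\subsection{Peeling with Few Spare Cells}
In a bipartite graph of items and cells, \emph{peeling} repeatedly removes an
item that is the only remaining neighbor of some cell. We need graphs with item
degree $O(\log(1/\eps))$ and $1+O(\eps)$ cells per item that peel almost
completely. Since $\eps$ will not be constant, we need this already for graphs
of size polynomial in $1/\eps$.

For $0<\eps\le1/20$, set
\[
K=\lceil3\ln(1/\eps)\rceil,\qquad \eta=\frac{\eps}{32K},\qquad
W=\left\lceil\frac K{4\eta}\right\rceil,\qquad h=\frac KW .
\]
Then $h\le4\eta$ and $e^{-K}\le2\eta$. Let $G$ be the power of two in
$[W/\eps,2W/\eps)$. Take $G$ \emph{groups} of $n$ items each, and $G+W-1$
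\emph{segments} of $s=\lceil(1+\eps)n\rceil$ cells each. An item of group $i$ is
\emph{eligible} for segments $i,\ldots,i+W-1$, and it is joined to each cell of
these segments independently with probability $p=h/n$. There are
$(1+O(\eps))Gn$ cells, and an item has expected degree at most $2K$.

\begin{lemma}\label{lem:peel}
There is an absolute constant $C$ such that, if $n\ge\eps^{-C}$, then with
probability at least $1-\eps$ peeling leaves at most $\eps n$ items in each group.
\end{lemma}

\begin{proof}
A cell is \emph{released} when it first has exactly one remaining neighbor, and
that neighbor is then \emph{covered}. Peeling removes covered items one at a
time. Let $R_j$ be the number of remaining items eligible for segment $j$, and
let $R_j^0$ be its initial value.

At the start, reveal only whether each cell has zero, one, or more neighbors.
Beyond this, reveal only which cells are released and which items they cover.
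Given this history, the cells with two or more remaining neighbors have
independent sets of remaining neighbors. In segment $j$, each such set is a
$p$-random subset of the $R_j$ eligible items, conditioned on having size at
least two. So the chance that the next decrease of $R_j$ releases the cell
depends only on $R_j$, and the covered item is uniform among the remaining
eligible items. We may therefore simulate the process by drawing in advance,
independently for each cell $c$, the value $\rho_c$ of $R_j$ at which it is
released, with $\rho_c=0$ for a cell without neighbors. Its law is the same as
for a fixed order of removal:
\[
\Pr[\rho_c=R]=
\begin{cases}
Rp^2(1-p)^{R-1}, & 1\le R<R_j^0,\\
Rp(1-p)^{R-1}, & R=R_j^0.
\end{cases}
\]

For $\eta n\le R\le R_j^0$, let $Y_j(R)$ be the sum of $1/\rho_c$ over the cells
of segment $j$ with $\rho_c\ge R$. Summing a geometric series gives
$\E Y_j(R)=sp(1-p)^{R-1}$. The terms are independent and at most $1/(\eta n)$,
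so by Hoeffding's inequality,
\begin{equation}\label{eq:Y}
Y_j(R)\ge(1+\eps)h(1-p)^R-\eta/W
\end{equation}
except with probability $\exp(-\eta^4n/W^2)$.

Now fix a group $i$, and consider the releases in its $W$ segments one at a
time. If $U$ items of the group are uncovered, then the release of $c$ covers
one of them with probability $U/\rho_c$. Let $I_c$ indicate this event. The sum
of $I_c/U-1/\rho_c$, stopped once $U<\eta n$, is a martingale with at most
$2Wn$ steps, each of size at most $1/(\eta n)$. By Azuma's inequality, it ends
above $-\eta$ except with probability $\exp(-\eta^4n/(4W))$. For large $C$, a
union bound shows that this holds for all $i$, and \eqref{eq:Y} holds for all
$j$ and $R$, with probability at least $1-\eps$. We assume so from now on.

Let $P_i$ be the fraction of group $i$ left at the end, with $P_i=0$ for
$i\notin[1,G]$. Let $R_j=n\sum_{i=j-W+1}^jP_i$ now denote the final value, and put
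\[
a_i=(1+\eps)h\sum_{j=i}^{i+W-1}(1-p)^{R_j}.
\]
If $P_i\ge\eta$, then the martingale was never stopped, so
\[
\ln\frac1{P_i}\ge\sum_{U=nP_i+1}^n\frac1U
\ge\sum_{j=i}^{i+W-1}Y_j(R_j)-\eta\ge a_i-2\eta .
\]
Whether or not $P_i\ge\eta$, it follows that
\begin{equation}\label{eq:fixed}
P_i\le e^{-a_i}+4\eta\qquad(1\le i\le G).
\end{equation}

We finish by sliding the logistic curve $\sigma(x)=1/(1+e^{-x})$ across the
groups. We claim that, for every integer $v$,
\begin{equation}\label{eq:wave}
P_i\le\sigma(h(i-v))+8\eta\qquad\mbox{for all $i$}.
\end{equation}
This is clear for sufficiently negative $v$. Assume it for $v$, and write
$x_i=h(i-v)$. Since $\sigma$ is increasing,
\[
pR_j\le8K\eta+\int_{-\infty}^{x_j+h}\sigma(y)\,dy=8K\eta-\ln\sigma(-x_j-h).
\]
We have $1-p\ge e^{-p-p^2}$, $pR_j\le K$, and $p\le8\eta$. Hence
$(1-p)^{R_j}\ge e^{-\eps/2}\sigma(-x_j-h)$. As $(1+\eps)e^{-\eps/2}\ge1$, we
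obtain, with $x=x_i+h$,
\[
a_i\ge\int_x^{x+K}\sigma(-y)\,dy=\ln\frac{\sigma(x+K)}{\sigma(x)} .
\]
Thus $e^{-a_i}\le\sigma(x)(1+e^{-x-K})\le\sigma(x)+2\eta$. Also
$\sigma(x)\le\sigma(x_i-h)+2\eta$, because $\sigma'\le1/4$. Now
\eqref{eq:fixed} gives \eqref{eq:wave} for $v+1$. Letting $v\to\infty$ shows
that $P_i\le8\eta\le\eps$.
\end{proof}

\subsection{Listing Most of the Entries}
The first stage holds almost all of the space. It learns a short address for
each item before peeling begins. The decoder then knows the graph, so the cells
need neither counts nor checksums. Put $\xi=(\log t)^{1/10}$.

\begin{lemma}\label{lem:first}
For $2^{-2\xi}\le\eps\le1/20$, there is a stage with $\OPT+O(\eps tw)+o(t/\xi)$
bits, update time $O(\log(1/\eps))$, and decoding time $O(t\log(1/\eps))$. On any
set of at most $t$ items, its residue has size $O(\eps t)$, except with
probability $\exp(-t^{1-o(1)})$.
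\end{lemma}

\begin{proof}
Let $\ell=\lceil(\log t)^{1/8}\rceil$, so that $2^\ell$ exceeds every fixed power
of $1/\eps$. Let $M$ be the power of two in $[2^{3\ell}t,2^{3\ell+1}t)$. We apply
the random permutation to each item and split the result into an \emph{address}
of $\log M$ bits and a \emph{remainder} of $w-\log M$ bits. Divide the addresses
into \emph{blocks} of size $Q$, where $Q$ is the power of two for which
$B=tQ/M$ lies in $[\ell^6,2\ell^6)$. Divide the blocks into \emph{shards} of
$2^\ell$ blocks, and each shard into $G$ equal groups.

\emph{Storing addresses.} Let $B^+=\lceil B\rceil+\ell^4$, and call a subset of
$\{1,\ldots,Q\}$ \emph{small} if it has at most $B^+$ elements. The number of
small sets is
\[
\Phi\le(eM/t)^{B^+}=2^{O(\ell^7)}=t^{o(1)} .
\]
Label the $Q$ positions with strings of $\lceil\log\Phi\rceil+4\ell$ bits. A
small set is \emph{ambiguous} if another small set has the same XOR of labels.
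For random labels this has probability at most $2^{-4\ell}$. By Markov's
inequality, at least half of all labelings have the property that, for every
$i\le B^+$, at most a $2^{-3\ell}$ fraction of the $i$-sets are ambiguous. We
find such a labeling, and tabulate its unambiguous small sets, in expected
setup time and space $t^{o(1)}$. Each block stores the XOR, over its items, of
the labels of their addresses.

\emph{Storing remainders.} Each shard has the cells of Lemma~\ref{lem:peel},
with $n=\lceil(1+\eps)2^\ell B/G\rceil$. A hash function gives each address a
set of neighbors, distributed as for an item of its group. A set with more than
$12K$ neighbors is replaced by the empty set, which by a Chernoff bound happens
with probability at most $2^{-12K}\le\eps$. An update XORs the remainder into
the neighbors of the address, in time $O(K)$.

\emph{Space.} The $t/B$ blocks use $t\log(eM/t)+O(t/\ell)$ bits, and the cells
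use $(1+O(\eps))t\log(u/M)$ bits. The total is
$t\log(eu/t)+O(\eps tw+t/\ell)$. This is as claimed, since
$\OPT\ge t\log(u-t)-\log t!=t\log(eu/t)-O(t^2/u+\log t)$ and
$t^2/u\le t^{1-\gamma}$.

\emph{Decoding.} We look up the addresses of each block, using the empty set if
there is no entry. We then peel the graph on these addresses. When an address
is the last neighbor of a cell, we read its remainder there, XOR it out of its
cells, and invert the permutation. This takes time $O(Kt)$ and produces at most
$2^\ell B^+$ items per shard.

Call a shard \emph{bad} if two of its items share an address, a block has more
than $B^+$ items, a block has distinct addresses forming an ambiguous set, or a
group has more than $n$ items. These events have probabilities at most
\[
2^\ell Bt/M,\qquad 2^\ell e^{-\ell^2/6},\qquad 2^{-2\ell},\qquad
G\exp\bigl(-\eps^22^\ell B/(3G)\bigr),
\]
by a union bound over pairs, a Chernoff bound, symmetry within a block, and
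another Chernoff bound. Their sum is at most $\eps^2$. By Cauchy--Schwarz, the
bad case contributes $O(\eps2^\ell B)$ to a shard's expected residue.

In a shard that is not bad, all addresses are found and every output is
correct. The neighbor sets are independent of the permutation, and omitting
items from a graph never obstructs peeling. So by Lemma~\ref{lem:peel} the
shard loses at most $3\eps Gn$ items in expectation, including those whose
neighbor sets were discarded. The whole residue therefore has expected size
$O(\eps t)$. Replacing one permuted item, or all the neighbor sets of one shard,
changes its size by $O(2^\ell B)=t^{o(1)}$. The bounded-differences inequality
with $a=\eps t$ completes the proof.
\end{proof}

\subsection{Listing the Remaining Entries}
Let $\beta=\gamma/8$. The second stage consists of many small ordinary IBLTs.

\begin{lemma}\label{lem:second}
For $n=O(t)$, there is a stage with $O(n+t^\beta)$ words, update time $O(1)$, and
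decoding time $O(t)$. On any set of at most $n$ items, its residue has size
$O(t^{1-\beta})$, except with probability $\exp(-\Omega(t^{1-\gamma/2}))$.
\end{lemma}

\begin{proof}
Let $b=\lceil t^\beta\rceil$, and hash the items into $\lceil n/b\rceil$ buckets.
Each bucket is an IBLT with three subtables of $b$ cells and its own hash
functions. A cell stores the XOR of its items and the XOR of their random
$w$-bit checksums. We peel a cell when its second field is the checksum of its
first, and we stop a bucket after $2b$ outputs.

A bucket has more than $2b$ items with probability $e^{-\Omega(b)}$. Otherwise,
since $3b>1.3\cdot2b$, peeling its graph fails with probability
$O(1/b)$~\cite[Theorem~1]{GM}. This error-free peeling process does not depend
on the checksums, and it tests $O(b)$ cell contents. A cell that does not hold
exactly one item passes a test with probability $1/u$. So the decoder departs
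from this process with probability $O(b/u)=O(1/b)$. Each bucket thus
contributes $O(1)$ to the expected residue. Changing the bucket of an item, or
the hash functions of a bucket, changes the sum of the buckets' residue sizes
by $O(b)$. Apply the bounded-differences inequality with $a=t^{1-\beta}$.
\end{proof}

We can now afford tables that are mostly empty. Let $\tau=t^{\beta/2}$ and
$d_0=\lceil32/\beta\rceil$. A \emph{voting table} of capacity $n\le t$ and degree
$d\ge d_0$ has $d$ subtables of $\lceil\tau n\rceil$ cells. An item $x$ XORs the
string $(1,x)$ into one random cell of each subtable. The decoder outputs $x$ if
more than half of the cells of $x$ contain $(1,x)$. This takes time $O(d)$ per cell.

\begin{lemma}\label{lem:vote}
For any set $S$ of at most $n$ items and any $a>0$, a voting table leaves a
residue of size at least $a$ with probability at most $2\tau^{-da/16}$.
\end{lemma}

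\begin{proof}
Let $j=\lceil a/2\rceil$. Either $j$ items are missed or $j$ false items are
output. Fix $j$ items of $S$, and place them after all the others. If all are
missed, then at least $jd/2$ of their $jd$ placements end up in shared cells.
At least $jd/4$ placements must then land in cells that are already occupied,
and each does so with conditional probability at most $1/\tau$. So $j$ items
are missed with probability at most $(n2^d\tau^{-d/4})^j$.

Given the placements of $S$, at most $nd$ items outside $S$ appear in cells.
Their own hash values are still independent, and each is output with
probability at most $2^d\tau^{-d/2}$. So $j$ of them are output with probability
at most $(nd2^d\tau^{-d/2})^j$. Both bounds are at most $\tau^{-dj/8}$, because
$nd2^d\le t4^d\le\tau^{d/8}$.
\end{proof}

Thus degree $d$ reduces the residue to about $\lambda/(d\log t)$ items. A stash
for these items costs one word each, and balancing the two costs gives a square
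root.

\begin{theorem}\label{thm:fast}
Let $\xi=(\log t)^{1/10}$, $2^{-\xi}\le\eps\le1/2$, and
$1\le\lambda\le t^{1-\gamma}$. Put
\[
k=\log(1/\eps)+\min\bigl\{\sqrt{\lambda/\log t},\ w/\log t\bigr\}.
\]
There is a linear, $O(k)$-local table with at most $(1+\eps)\OPT+t/\xi$ bits and
failure probability $2^{-\lambda}$. In the worst case, updates take time $O(k)$
and {\sc listEntries} takes time $O(kt)+w^{O(1)}$. When $\lambda>w^2/\log t$, the
last stage may use fixed hash functions, chosen non-constructively, which are
charged in the same way as the random ones.
\end{theorem}

\begin{proof}
After dividing $\eps$ by a large constant, it suffices to use
$\OPT+O(\eps tw)+o(t/\xi)$ bits. We begin with Lemma~\ref{lem:first}, followed by
Lemma~\ref{lem:second} with $n=O(\eps t)$. Except with probability
$2^{-\lambda-1}$, they leave $O(t^{1-\beta})$ items. Set
\[
\Lambda=\frac{16(\lambda+\log t)}{\log\tau},\qquad
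d^*=\min\left\{\sqrt\Lambda,\ \frac{64w}{\log\tau}\right\}=O(k).
\]
Next come voting tables of degrees $d_i=2^id_0$ for $0\le i\le I$, where $I$ is
the least index with $d_I\ge d^*$. Table $0$ has capacity $O(t^{1-\beta})$, and
table $i\ge1$ has capacity $\lceil\Lambda/d_{i-1}\rceil$. By
Lemma~\ref{lem:vote}, table $i$ leaves fewer than $\Lambda/d_i$ items, except with
probability $2^{1-\lambda}/t$. There are at most $\log t$ tables, so these
probabilities sum to less than $2^{-\lambda-1}$.

If $d^*=\sqrt\Lambda$, then fewer than $\sqrt\Lambda=O(w)$ items remain, and a
stash of capacity $\lfloor\sqrt\Lambda\rfloor$ recovers them. Otherwise, which
requires $\lambda>w^2/\log t$, take one more voting table, of degree $d_I$ and
capacity $\lceil\Lambda/d_I\rceil$. A given set of $j$ items within this capacity
leaves a residue of size at least $j/2$ with probability at most $2u^{-2j}$.
Since $\sum_{j\ge1}2u^{-j}<1$, some choice of hash functions halves every such
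set. We fix this choice and decode the table repeatedly, removing each
estimate. After $O(\log t)$ rounds it is empty.

Each voting table has $O(t^{1-\beta/2})$ cells, so all stages after the first
fit in $O(\eps t)$ words. The degrees sum to $O(k)$. The estimates contain $O(t)$
items in total, and removing each one takes time $O(k)$.
\end{proof}

\section{The Optimal Trade-off for Local Tables}\label{sec:local}

We now set aside the cost of computation and count write locations. In this
section the memory has $m_0+r$ words, $\delta=2^{-\lambda}$, and
\begin{equation}\label{eq:range}
\lambda\ge1,\qquad C_0(1+\lambda/w)\le r\le t,
\end{equation}
where $C_0$ is a sufficiently large constant. We write
\[
L=\log(2tw/\lambda),\qquad \kappa=\min\bigl\{\sqrt{\lambda/\log t},\ w/L\bigr\}.
\]

\paragraph{A Random Sparse Sketch}
Take $m=m_0+\lceil r/2\rceil$ words, so that $\gamma t\le m\le2t$. Each item $x$
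forms $N(x)$ by drawing $k$ words uniformly with replacement. It has an
independent uniform $w$-bit string for each word of $N(x)$, which it XORs into
that word. Write $\varphi(S)$ for the sketch of $S$, and $N(A)$ for
$\bigcup_{x\in A}N(x)$. Given the sets $N(x)$, distinct sets $S$ and $S'$ satisfy
\begin{equation}\label{eq:collide}
\Pr[\varphi(S)=\varphi(S')]=u^{-|N(S\triangle S')|}\le u^{-|N(S\setminus S')|}.
\end{equation}
Let $\theta=(\gamma/5)^2$. If $k\ge32$ and $A$ is a fixed set of
$1\le j\le\theta t$ items, then $5j/m\le\sqrt{j/t}$, and so
\begin{equation}\label{eq:expand}
\binom tj\Pr[\,|N(A)|\le5j\,]\le\binom tj\binom m{5j}\Bigl(\frac{5j}m\Bigr)^{kj}
\le\Bigl(\frac jt\Bigr)^{(k/2-8)j}\le\Bigl(\frac jt\Bigr)^{kj/4}.
\end{equation}

\begin{lemma}\label{lem:far}
Assume \eqref{eq:range}, let $\lambda/w\le J\le t$, and let
\[
k\ge C\left(\log\frac{2t}r+\frac\lambda r+\frac\lambda{J\log(2t/J)}\right)
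\]
for a sufficiently large constant $C$. Fix a set $S$ of at most $t$ items. With
probability at least $1-\delta/2$, every $S'$ with $|S'|\le|S|$ and
$\varphi(S')=\varphi(S)$ satisfies $|S\setminus S'|\le J$.
\end{lemma}

\begin{proof}
We may assume $|S|=t$: a counterexample $S'$ for $S$ gives the counterexample
$S^+\triangle S\triangle S'$ for any superset $S^+$ of $S$. Write $j=|S\setminus S'|$.

First suppose $J<j\le\theta t$. The function $j\log(t/j)$ has slope at least one
on this range. So by \eqref{eq:expand}, except with probability
$2(J/t)^{kJ/4}\le\delta/8$, every $j$-subset of $S$ touches more than $5j$ words,
for all these $j$. There are at most $u^{2j}$ choices of $S'$ for each $j$. By
\eqref{eq:collide}, one of them collides with $S$ with probability at most
$\sum_{j>J}u^{-3j}\le\delta/8$.

For $j>\theta t$, we first show that every set $Y$ of $y\ge r/4$ words is likely
to be touched by at least $g=\min\{3y/\gamma,(1-\theta)t\}$ items of $S$. Let
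$g'=\lceil g\rceil-1$. Taking $x=r/(4t)$ in $\binom t{g'}\le x^{-g'}(1+x)^t$ gives
$\binom t{g'}\le(4t/r)^{3y/\gamma}e^y$. If $Y$ is a counterexample, then some
$t-g'\ge\theta t$ items avoid it. For a given $y$, a counterexample therefore
exists with probability at most
\[
\binom my\binom t{g'}\Bigl(1-\frac ym\Bigr)^{k\theta t}
\le\left(\frac{8e^2t}r\Bigl(\frac{4t}r\Bigr)^{3/\gamma}e^{-k\theta/2}\right)^y
\le e^{-k\theta y/4}.
\]
The sum over $y\ge r/4$ is at most $\delta/8$.

Assume there is no such counterexample. For $S'$ with $j>\theta t$, let $Y$ be the
complement of $N(S\setminus S')$. The items of $S$ that touch $Y$ all belong to
$S'$, so there are fewer than $(1-\theta)t$ of them. Hence either $|Y|<r/4$, or
$S'$ contains a set of at least $3|Y|/\gamma$ items determined by $Y$. There are
at most $2u^{m_0}$ sets of size at most $t$, and the fraction containing $i$
given items is at most $(t/u)^i\le u^{-\gamma i}$. Summing
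\eqref{eq:collide} over $S'$ gives at most
\[
2u^{m_0-m}\Bigl(u^{r/4}+\sum_{y\ge1}m^yu^yu^{-3y}\Bigr)\le4u^{-r/4}\le\delta/8 .
\qedhere
\]
\end{proof}

\paragraph{Confining Items to a Few Words}
For the lower bound, consider any $k$-local table, not necessarily linear,
with $m$ words and failure probability $\delta$.

\begin{lemma}\label{lem:trap}
Let $k<z\le m$ and $1\le j\le t$ be integers, and put
$\rho=((z-k)/(m-k))^k$. If $\rho u\ge2t$, then
$\delta\ge\rho^{2j}-u^z/\binom uj$.
\end{lemma}

\begin{proof}
Fix the seed. A random set of $z$ words contains $N(x)$ with probability at
least $\rho$. So some set $Z$ of $z$ words contains $N(x)$ for at least $\rho u$
items. The fraction of $j$-sets consisting only of such items is at least
$((\rho u-j)/(u-j))^j\ge\rho^{2j}$, where we used $\rho u\ge2j$. Inserting such a
set in increasing order changes only $Z$, so at most $u^z$ of these sets are
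listed correctly. Now average over the seed.
\end{proof}

\begin{theorem}\label{thm:local}
Assume \eqref{eq:range} and $w\le\sqrt t$. The least $k$ for which there is a
$k$-local table with $m_0+r$ words and failure probability $2^{-\lambda}$ is
\[
\Theta\bigl(\log(2t/r)+\lambda/r+\kappa\bigr).
\]
The upper bound is attained by a linear table.
\end{theorem}

\begin{proof}
\emph{Upper bound.} We use the sketch $\varphi$, with $k$ a large constant times
the stated bound, and we list a smallest set consistent with the memory. By
Lemma~\ref{lem:far}, it remains to exclude sets $S'\ne S$ with $|S'|\le|S|$ and
$|S\setminus S'|\le J$. These differ from $S$ in at most $2\lfloor J\rfloor$ items.

Suppose $\kappa=\sqrt{\lambda/\log t}$. Then $\lambda\le w^2\log t$, so
$L\ge\frac13\log t$ and $\lambda/w=\kappa^2(\log t)/w\le3\kappa$. Take
$J=\min\{3\kappa,r/4\}$. We have $\lambda/w\le J\le3\sqrt t$, and hence
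$\lambda/(J\log(2t/J))=O(\kappa+\lambda/r)$. A stash of capacity
$\lfloor J\rfloor$ fits in the remaining words and excludes these sets.

Suppose instead $\kappa=w/L$. Take $J=\lambda/w$, so that
$\lambda/(J\log(2t/J))=\kappa$. By \eqref{eq:range},
$2J/t=2^{2-L}\le\min\{\theta,2^{-L/2}\}$. For $k\ge40w/L$, inequalities
\eqref{eq:collide} and \eqref{eq:expand} show that some nonempty set of at most
$2J$ items has sketch zero with probability at most
$\sum_{j\ge1}u^j\cdot2u^{-5j}\le1/2$. We condition the seed on there being no such
set. This at most doubles the failure probability in Lemma~\ref{lem:far}.

\emph{Lower bound.} Now let $m=m_0+r\in[\gamma t,2t]$. Clearly $k\ge1$, and since
the stated bound is $O(\sqrt t)$, we may assume $k\le\sqrt t$. We treat the three
terms separately, with $c>0$ a sufficiently small constant.

Suppose $k\le c\kappa$. Apply Lemma~\ref{lem:trap} with
$z=\max\{2k,\lceil\lambda/w\rceil\}$ and $j=\lceil2z/\gamma\rceil$, which are
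admissible by \eqref{eq:range}. Let $\nu=\log(2m/z)$, so that
$\nu\le2\min\{L,\log t\}$. Then $\rho\ge2^{-k\nu}\ge u^{-2c}$, so $\rho u\ge2t$ and
\[
u^z\Big/\binom uj\le u^{z-\gamma j}\le u^{-z}\le\rho^{2j}/2 .
\]
Therefore $\lambda\le1+2jk\nu=O(k^2\nu+\lambda k\nu/w)=O(c\lambda)$, a
contradiction.

Next, $\lambda/t=O(\kappa)$, because $\lambda/t=2^{1-L}w$ and $\lambda\le t^{3/2}$.
So for the term $\lambda/r$ we may assume $r\le\gamma t/12$. Suppose
$k\le c\lambda/r$, which implies $k\le cw$ and $\lambda\ge1/c$. Apply
Lemma~\ref{lem:trap} with $z=m-3r$ and $j=t$. Here
\[
\rho\ge\bigl(1-6r/(\gamma t)\bigr)^k\ge2^{-12rk/(\gamma t)}\ge u^{-c},
\]
and $u^z/\binom ut\le u^{1-2r}\le\delta$. Thus $2\delta\ge\rho^{2t}$, which gives
$\lambda\le1+24c\lambda/\gamma$, again a contradiction.

For the last term we may assume $k\le\log t$. Fix a seed for which at least half
of the $t$-sets, inserted in increasing order, are listed correctly. At least
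$m/2$ words belong to $N(x)$ for at most a $2k/m$ fraction of the items. A
random $t$-set misses each such word with probability at least
$(1-4k/m)^t\ge e^{-8k/\gamma}$. By bounded differences, at least three quarters
of the $t$-sets miss at least
$z=\lceil\frac m2e^{-8k/\gamma}-2k\sqrt t\,\rceil$ words. If $z>0$, then counting
the resulting memory states gives $\binom ut/4\le m^zu^{m-z}$, and hence
$z=O(r)$. In either case,
\[
e^{-8k/\gamma}=O(r/t+k/\sqrt t)=O\bigl((r/t)^{1/3}\bigr).
\]
Since $k\ge1$, this yields $k=\Omega(\log(2t/r))$.
\end{proof}

\section{Adding Adaptivity to an Invertible Bloom Lookup Table}
\label{sec:adaptive}

A general table may choose where to write after reading its memory, and its
state may depend on the order of past updates. It can, for example, rewrite
every word during any $t$ insertions, so counting untouched words no longer
proves anything.

We instead take a walk that alternates between inserting a random batch and
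moving back to a random history that could have produced the same memory. This
walk is reversible, which forces it to preserve a noticeable fraction of the
words. We then show that, in a nearly full memory, insertions almost commute.
This forces the end of the walk to be almost independent of its start.

In this section $t\le u^{1/2-\gamma}$, and the table has $m=m_0+r$ words, with
$1\le r\le t$, and failure probability $\delta$. Put
\[
n_0=\lceil tu^{\gamma/2}\rceil,\qquad \Delta=\bigl(\delta+r/t+t^{-\gamma/8}\bigr)tw .
\]
A \emph{random sequence} has independent uniform items. If its length is at most
$3n_0$, it has a repeated item with probability $O(u^{-\gamma})$. For a sequence
$A$, let $\{A\}$ be its multiset of items, and let $X(A)$ be the memory after
inserting them in order. We extend the insertion procedure arbitrarily to a
total function of the seed, the position, the memory, and the item, so that
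$X(A)$ is always defined. Juxtaposition denotes concatenation. All entropies
$H$ and mutual informations $I$ are conditioned on the seed.

\paragraph{The Memory Nearly Forgets the Order}
Correctness of the table is used only in the following lemma.

\begin{lemma}\label{lem:full}
Let $A$ be a random sequence of length between $n_0$ and $3n_0$.
\begin{itemize}
\item[(a)] If $A'$ is obtained by erasing $t$ fixed positions of $A$, then
$H(X(A)\mid A')\ge mw-O(\Delta)$.
\item[(b)] $H(X(A)\mid\{A\})=O(\Delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $X=X(A)$, and let $S$ be the multiset of erased items. It is independent of
$A'$, and each of its values has probability at most $t!/u^t$. So
$H(S)\ge\OPT\ge mw-O(\Delta)$. From $X$ and $\{A'\}$ we can delete the items of
$A'$ in increasing order and then list. This returns $S$ except with probability
$\delta+O(u^{-\gamma})$. By Fano's inequality, $H(S\mid X,\{A'\})=O(\Delta)$.
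Hence $I(S;X\mid A')$ and $I(S;X\mid\{A'\})$ are both at least $mw-O(\Delta)$.
The first bound gives (a).

For (b), erase $t$ uniformly random positions instead. The second bound holds
by the same argument, and since $H(X)\le mw$, it gives
$H(X\mid\{A\},S)=O(\Delta)$. The law of $S$ given $A$ now depends only on
$\{A\}$, so $H(X\mid\{A\},S)=H(X\mid\{A\})$.
\end{proof}

\paragraph{Insertions Nearly Commute}
A short summary that nearly forgets the order of a long sequence cannot say
much about its last few items. To show this, we use the variational bound on
mutual information that is familiar from contrastive learning~\cite{OLV}.

\begin{lemma}\label{lem:hide}
Let $B$ and $T$ be independent random sequences with $|B|\ge n_0$ and $|T|\le2t$.
Let $Z$ be a string of $2m$ words determined by $BT$ and the seed. Then
\[
I(T;Z)\le(8/\gamma)\,H(Z\mid\{BT\})+O(\Delta).
\]
\end{lemma}

\begin{proof}
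Let $\alpha=\gamma/8$. Fix the seed and the first $i-1$ items of $T$. Let $x$ be
the next item of $T$, and let $V$ be the multiset of all unfixed items of $BT$.
Given $V$, the item $x$ is a uniformly random member of $V$. Define
\[
f_z(y)=u\Pr[x=y\mid Z=z],\qquad F_z=\frac1{|V|}\sum_{y\in V}f_z(y)^\alpha ,
\]
so that $I(x;Z)=\E\log f_Z(x)$. Compare the law of $x$ given $Z$ and $V$ with
the law that chooses $y\in V$ with probability proportional to $f_Z(y)^\alpha$.
Since relative entropy is nonnegative,
\[
I(x;Z\mid V)\ge\E\log\frac{f_Z(x)^\alpha}{F_Z}
\ge\alpha I(x;Z)-\log\E\max_zF_z .
\]
For fixed $z$, the quantity $F_z$ is an average of at least $n_0$ independent
terms in $[0,u^\alpha]$, each with mean at most one by Jensen's inequality. There
are at most $u^{2m}$ values of $z$, so Hoeffding's bound on the moment generating
function gives
\[
\E\max_zF_z\le1+u^\alpha\sqrt{mw/n_0}=1+O\bigl(u^{-\gamma/8}\sqrt w\bigr).
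\]
Average over the seed and the fixed items, and sum over $i$. Given the fixed
items, $V$ and $\{BT\}$ determine each other. The chain rule therefore yields
$\alpha I(T;Z)\le I(T;Z\mid\{BT\})+O(\Delta)$, which implies the lemma.
\end{proof}

\begin{lemma}\label{lem:commute}
Let $B$, $T$, and $T'$ be independent random sequences with $n_0\le|B|\le2n_0$
and $|T|+|T'|\le2t$. Then $H(X(BTT')\mid X(BT'T))=O(\Delta)$.
\end{lemma}

\begin{proof}
Let $Z$ be the pair of these two memories. Applying Lemma~\ref{lem:full}(b) to
each gives $H(Z\mid\{BTT'\})=O(\Delta)$, so $I(TT';Z)=O(\Delta)$ by
Lemma~\ref{lem:hide}. Since $Z$ is determined by $X(B)$, $T$, and $T'$, we have
$H(Z\mid TT')\le mw$. Thus $H(Z)\le mw+O(\Delta)$. Now subtract $H(X(BT'T))$,
which is at least $mw-O(\Delta)$ by Lemma~\ref{lem:full}(a).
\end{proof}

\paragraph{A Reversible Walk}
We can now determine the cost of an update for arbitrary tables. In the
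cell-probe model, computation is free, and an update is charged for the words
it reads or writes, with a minimum charge of one.

\begin{theorem}\label{thm:adaptive}
Let $t\le u^{1/2-\gamma}$ and $1\le r\le t$. Consider any table with $m_0+r$ words
and failure probability $\delta$. Suppose that, for every $n$, any $n$ distinct
insertions into the empty table make at most $kn$ word changes in expectation,
where $k\ge1$. Then
\[
k=\Omega\left(\log\frac1{\delta+r/t}\right).
\]
Moreover, for $2^{-r}\le\delta\le r/t$, the optimal amortized cell-probe cost of
an update is $\Theta(\log(2t/r))$.
\end{theorem}

\begin{proof}
For the lower bound, we may assume $\delta+r/t\le1$, and also $k\le c\log t$ for
a small constant $c$. Let $s=\lfloor m/(20k)\rfloor$ and $q=\lceil t/s\rceil$.
Then $q=O(k)$ and $t\le qs\le2t$.

The second half of a random sequence of length $2n_0$ contains at least
$n_0/(2s)$ disjoint batches of $s$ consecutive items. When there are no repeated
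items, one of these batches makes at most $4ks\le m/5$ changes in expectation.
So there is a length $n\in[n_0,2n_0]$, independent of the seed, with the
following property. For random $B$ and $T$ of lengths $n$ and $s$, the memories
$X(B)$ and $X(BT)$ differ in at most $m/4$ words in expectation.

Let $B_0$ be a random sequence of length $n$. For $i=1,\ldots,q$, draw a fresh
random batch $T_i$ of length $s$. Then draw $(B_i,T_i')$ uniformly from the
pairs of sequences of lengths $n$ and $s$ satisfying
\[
X(B_iT_i')=X(B_{i-1}T_i).
\]
By induction, for every seed, $(B_i,T_i')$ is uniformly distributed. It is also
independent of the later batches $T_{i+1},\ldots,T_q$. We bound
$H(X(B_q)\mid B_0)$ from both sides.

\emph{The walk preserves many words.} Let $a_j$ be the expected fraction of words
on which $X(B_0)$ and $X(B_j)$ agree. Both $X(B_0)$ and $X(B_1)$ are within
expected distance $m/4$ of $X(B_0T_1)$, so $a_1\ge1/2$. For a fixed seed, the
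transition operator $P$ of the chain $B_0,B_1,\ldots$ satisfies
\[
\langle f,Pg\rangle=\E\bigl[\E[f(B)\mid X(BT)]\cdot\E[g(B)\mid X(BT)]\bigr],
\]
where the inner product uses the uniform distribution. So $P$ is symmetric and
positive semidefinite. Let $f_{i,v}(B)$ indicate that word $i$ of $X(B)$ equals
$v$. Then $a_j$ is the average over seeds of
$\frac1m\sum_{i,v}\langle f_{i,v},P^jf_{i,v}\rangle$. By the spectral theorem, and
since $a_0=1$, the numbers $a_j$ are the moments of a probability distribution
on $[0,1]$. Jensen's inequality gives $a_q\ge a_1^q\ge2^{-q}$.

Describe each word of $X(B_q)$ by saying whether it agrees with $X(B_0)$, and
giving its value if not. The binary entropy function is concave and is at most
$a\log(e/a)$ at $a$. Since $q+2\le w/2$ for small $c$, we obtain
\begin{equation}\label{eq:upper}
H(X(B_q)\mid B_0)\le m\bigl(a_q\log(e/a_q)+(1-a_q)w\bigr)\le(1-2^{-q-1})\,mw .
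\end{equation}

\emph{The walk forgets its start.} Write $\mathbf T=(T_1,\ldots,T_q)$ and
$\mathbf T'=(T'_1,\ldots,T'_q)$. Given everything drawn before it, $T_i$ has
entropy $sw$, and $T_i'$ has entropy $H(T_i'\mid X(B_iT_i'))$. The latter is at
least $sw-O(\Delta)$, because Lemma~\ref{lem:full}(a), with the erased positions
in $B_i$, gives $I(T_i';X(B_iT_i'))=O(\Delta)$. Hence
$H(\mathbf T,\mathbf T'\mid B_0)\ge2qsw-O(q\Delta)$, and so
$I(\mathbf T;\mathbf T'\mid B_0)=O(q\Delta)$.

Let $Y_i=X(B_iT_{i+1}\cdots T_q)$, so that $Y_q=X(B_q)$. Since $qs\ge t$,
Lemma~\ref{lem:full}(a) gives $H(Y_0\mid B_0)\ge mw-O(\Delta)$. As $Y_0$ is
determined by $B_0$ and $\mathbf T$, it follows that
\[
H(Y_0\mid B_0,\mathbf T')\ge mw-O(q\Delta).
\]
By the choice of $(B_i,T_i')$, we have $Y_{i-1}=X(B_iT_i'T_{i+1}\cdots T_q)$. On
the other hand, $Y_i$ and $T_i'$ determine $X(B_iT_{i+1}\cdots T_qT_i')$.
Lemma~\ref{lem:commute} therefore gives $H(Y_{i-1}\mid Y_i,T_i')=O(\Delta)$.
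Summing over $i$ shows that $H(Y_0\mid Y_q,\mathbf T')=O(q\Delta)$. Consequently,
\begin{equation}\label{eq:lower}
H(X(B_q)\mid B_0)\ge H(Y_q\mid B_0,\mathbf T')\ge mw-O(q\Delta).
\end{equation}

Together, \eqref{eq:upper} and \eqref{eq:lower} give
\[
2^{-q}/q=O\bigl(\delta+r/t+t^{-\gamma/8}\bigr)=O\bigl((\delta+r/t)^{\gamma/8}\bigr).
\]
Since $q=O(k)$ and $k\ge1$, the lower bound follows.

For the matching upper bound, take $\lambda=r$. The condition $2^{-r}\le r/t$
forces $r$ to be large, so \eqref{eq:range} holds. Apply Lemma~\ref{lem:far} with
$J=r/8$ and $k=O(\log(2t/r))$, and add a stash of capacity $\lfloor J\rfloor$. We
update $\varphi$ immediately, but collect updates to the stash in a buffer of
$\lfloor J\rfloor$ words with a counter. When the buffer fills, we read it and
rewrite the stash, at an amortized cost of $O(1)$ probes. Everything fits in
$m_0+r$ words. Listing applies the pending updates and returns a smallest
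consistent set, which is wrong with probability at most $2^{-r}$.
\end{proof}

\section{Conclusion and Future Work}
We have found the optimal number of write locations for local tables as a
function of space and failure probability, and we have attained it with fast
listing in the range of Theorem~\ref{thm:fast}. We have also shown that the
logarithmic cost of approaching optimal space applies to every data structure.

Some gaps remain. Outside the range of Theorem~\ref{thm:fast}, for example when
only $O(\log t)$ words are spare, our upper bounds list by exhaustive search.
The bound $w/\log t$ relies on hash functions that we do not construct, and we
have not replaced full randomness by explicit hash families. Finally, we do not
know whether the bound $\Omega(\log(2t/r))$ for adaptive tables extends to
constant failure probability, or to universes of size between $t^{1+\Omega(1)}$
and $t^2$.

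\end{document}
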